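\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Charged-Current Muonic Opacities in Core-Collapse Supernovae as Single Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutrino transport in supernovae and neutron star mergers needs charged-current (CC)
opacities with full kinematics. The available expressions leave at least two integrals to be
done numerically. In this work, we show that one is enough whenever the squared amplitude is
a polynomial in the momenta. The formula is exact for arbitrary masses, mean field potentials,
chemical potentials and temperature, and its integrand is a finite sum of Fermi-Dirac
integrals. It covers neutrino-lepton scattering, inverse muon decay, inverse neutron decay, and
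absorption on nucleons with weak magnetism and a constant pseudoscalar coupling. For dipole form
factors and the pion pole, we construct upper and lower bounds from single integrals and prove
that they converge to the exact opacity. At zero temperature, the last integral is elementary
or elliptic.
\end{abstract}

\maketitle

\section{Introduction}

Neutrinos carry away the binding energy of a newly born neutron star, and their reactions with
hot and dense matter decide whether the star around it explodes~\cite{Janka}. Muons take part
in this evolution and favor the explosion~\cite{Bollig}. They are now included in simulations
of both core-collapse supernovae~\cite{Muonization} and neutron star mergers~\cite{Gieg}. The
CC reactions that create them involve energy transfers near 100~MeV, so recoil, Pauli blocking,
mean fields and the structure of the nucleon have to be treated together.

Two methods are used for this purpose. The first integrates over the target in terms of
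Fermi-Dirac integrals, which leaves the energy and the angle of the outgoing lepton. It has been
developed for leptonic targets~\cite{Yueh,Mezzacappa} and for
nucleons~\cite{Reddy,Roberts,Sugiura}, and it admits any form factors. The second integrates
over all angles, which leaves two energies~\cite{Dolgov,Lohs,Fischer}. Guo,
Mart\'inez-Pinedo, Lohs and Fischer~\cite{Guo} extended it to muonic reactions. They obtained
a 2D integral with weak magnetism and the pion pole, and used a 4D integral for the dipole form
factors. Neither method gets below two dimensions. The general schemes of thermal field theory
leave three integrals for arbitrary masses~\cite{JacksonLaine}, and two in the automated
treatment of Ref.~\cite{AutoTherm}. Evaluating full-kinematics opacities at run time is still
considered too costly for merger simulations~\cite{Jaeger}.

The closest precedent for a further reduction that we know of is the plasmon damping rate in
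$\phi^4$ theory. Jeon~\cite{Jeon} and Wang and Heinz~\cite{Wang} wrote it as a single integral
of dilogarithms. There the amplitude is constant, the four particles have the same mass, and
there are no chemical or mean field potentials.

In this work, we derive a single-integral formula without these restrictions,
Eq.~\eqref{eq:main}, and apply it to the reactions in Table~\ref{tab:reactions}. The obstacle to
a second analytic integration is that the angular integral contains the square roots
$(E_j^2-m_j^2)^{1/2}$ of three different particles. We show that it is a sum of terms with
only one such root each, and that the support of each term is fixed by two-body kinematics.
Each term can then be integrated in closed form at fixed energy of the particle whose root it
contains.

Section~\ref{sec:reduction} gives the general reduction. It is applied to leptonic reactions in
Sec.~\ref{sec:lep} and to semileptonic reactions, including form factors, in
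Sec.~\ref{sec:semi}. Analytic checks, the zero-temperature limit and the limitations are
discussed in Sec.~\ref{sec:results}, and Sec.~\ref{sec:summary} is a summary.

\begin{table}[htbp]
\caption{Reactions treated in this work, with the particles labeled $1,2,3,4$ from left to
right. Here $s_j=+1$ ($-1$) for an incoming (outgoing) particle, and $\Delta U=U_2-U_4$.
\label{tab:reactions}}
\begin{ruledtabular}
\begin{tabular}{lcc}
Reaction & $(s_2,s_3,s_4)$ & $\Omega$\\ \hline
$\nu+e^-\to\nu+e^-$,\quad $\nu_\mu+e^-\to\nu_e+\mu^-$,\quad
$\bar\nu_e+e^-\to\bar\nu_\mu+\mu^-$ & $(+,-,-)$ & $E_1$\\
$\nu_\mu+e^-+\bar\nu_e\to\mu^-$ & $(+,+,-)$ & $E_1$\\
$\nu_l+n\to l^-+p$,\quad $\bar\nu_l+p\to l^++n$\quad ($l=e,\mu$) & $(+,-,-)$ & $E_1+\Delta U$\\
$\bar\nu_e+p+e^-\to n$ & $(+,+,-)$ & $E_1+\Delta U$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Reduction of the phase space}
\label{sec:reduction}

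\subsection{opacity and notation}

Particle 1 is a massless neutrino, with $s_1=1$. Particles $j=2,3,4$ belong to the medium and
have energies $E_j+U_j$, where $E_j=(\bar p_j^2+m_j^2)^{1/2}$, $\bar p_j=|\bm p_j|$, and $U_j$
is a constant mean field potential. For nucleons, $m_j$, $E_j$ and $p_j=(E_j,\bm p_j)$ are the
effective quantities that carry a star in Ref.~\cite{Guo}. We assume only that at least one
$m_j$ is nonzero. With
\begin{equation}
\epsilon_j=s_jE_j,\qquad \bm k_j=s_j\bm p_j,\qquad r_j=\bar p_j^2=\epsilon_j^2-m_j^2,
\end{equation}
the conservation laws read
\begin{equation}
\sum_{i=1}^4\bm k_i=0,\qquad \epsilon_2+\epsilon_3+\epsilon_4=-\Omega,\qquad
\Omega=E_1+\sum_{j=2}^4s_jU_j .
\label{eq:cons}
\end{equation}
The occupation $f_j$ of an incoming particle and the blocking factor $1-f_j$ of an outgoing
one are both given by
\begin{equation}
n_j(\epsilon_j)=\frac{1}{\exp[(\epsilon_j-\hat\mu_j)/T]+1},\qquad \hat\mu_j=s_j(\mu_j-U_j).
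\end{equation}
For a squared amplitude $M=\langle|{\cal M}|^2\rangle$, averaged over the spin of particle 2
and summed over the other spins, the opacity is~\cite{Guo}
\begin{equation}
\chi[M]=\frac{2}{2E_1}\int\prod_{j=2}^4\frac{d^3p_j\;n_j}{(2\pi)^32E_j}\,
(2\pi)^4\delta\Big(\Omega+\sum_{j=2}^4\epsilon_j\Big)\,
\delta^{(3)}\Big(\sum_{i=1}^4\bm k_i\Big)M .
\label{eq:def}
\end{equation}
We use $d^3p_j/E_j=\bar p_j\,dE_j\,d\Omega_j$ and average over the direction of $\bm p_1$. Then
\begin{equation}
\chi[M]=\frac{1}{64\pi^3E_1^2}\int d\epsilon_2\,d\epsilon_3\;n_2n_3n_4\,{\cal K}[M],\qquad
{\cal K}[M]=\frac{\bar p_1\bar p_2\bar p_3\bar p_4}{16\pi^3}\int\prod_{i=1}^4d\Omega_i\,
\delta^{(3)}\Big(\sum_i\bm k_i\Big)M .
\label{eq:2D}
\end{equation}
The energies run over $s_j\epsilon_j>m_j$ subject to Eq.~\eqref{eq:cons}. Any two of them can
serve as variables, with unit Jacobian. Equation~\eqref{eq:2D} is the 2D integral of
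Ref.~\cite{Guo}.

The angles enter through $y_{ij}=|\bm k_i+\bm k_j|^2$. These satisfy
$y_{12}+y_{13}+y_{14}=\sum_ir_i$, and we choose as independent variables
\begin{equation}
y=y_{13}=y_{24},\qquad w=y_{12}-y_{14}=y_{34}-y_{23}=(\bm k_1-\bm k_3)\cdot(\bm k_2-\bm k_4).
\end{equation}
The four-products are
\begin{equation}
p_i\cdot p_j=s_is_j\big(u_{ij}-\tfrac12y_{ij}\big),\qquad
u_{ij}=\epsilon_i\epsilon_j+\tfrac12(r_i+r_j).
\label{eq:dots}
\end{equation}
We call $M$ polynomial of degree $d$ if it is a polynomial in the energies, $y$ and $w$ of
total degree at most $d$, with $y$ and $w$ counted as degree two. Any polynomial in the
four-products is of this kind.

\subsection{angular integrals}
\label{sec:angular}

Let $\theta_{jl}(q)=1$ for $|\bar p_j-\bar p_l|<q<\bar p_j+\bar p_l$ and $\theta_{jl}(q)=0$
otherwise. We show that, for polynomial $M$ and for almost all energies,
\begin{equation}
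{\cal K}[M]=\sum_{i=1}^4\eta_i\,\bar p_i\,P_i .
\label{eq:key}
\end{equation}
Here the $P_i$ are polynomials of degree at most $d$ in the energies, the same in every
kinematic region. The $\eta_i$ are integers that do not depend on $M$:
\begin{subequations}
\label{eq:eta}
\begin{align}
\eta_i&=\sum_{\sigma=\pm1}\sgn(\bar p_1+\sigma\bar p_i)\,\theta_{jl}(|\bar p_1+\sigma\bar p_i|),
\qquad \{i,j,l\}=\{2,3,4\},\\
\eta_1&=\sum_{\sigma=\pm1}\sigma\sgn(\bar p_1+\sigma\bar p_3)\,\theta_{24}(|\bar p_1+\sigma\bar p_3|).
\end{align}
\end{subequations}
In steps (a)--(d) the $\bar p_i$ are independent variables, and the energies in the
coefficients of $M$ are parameters.

\smallskip\noindent
(a) Integral over the momentum transfer:

Insert $1=\int d^3q\,\delta^{(3)}(\bm q-\bm k_1-\bm k_3)$. The angular integral of the pair
$(1,3)$ gives $2\pi\theta_{13}(q)/(q\bar p_1\bar p_3)$ times an average over its azimuth about
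$\bm q$, and likewise for the pair $(2,4)$. Hence
\begin{equation}
{\cal K}[M]=\int_0^\infty dq\,\theta_{13}(q)\,\theta_{24}(q)\,\langle M\rangle,
\label{eq:qint}
\end{equation}
where $y=q^2$ and $\langle\cdot\rangle$ is the average over the relative azimuth $\phi$. Put
\begin{equation}
a=r_1-r_3,\quad b=r_2-r_4,\quad A=r_1+r_3,\quad B=r_2+r_4 .
\end{equation}
The vectors $\bm k_1-\bm k_3$ and $\bm k_2-\bm k_4$ have squared lengths $2A-y$ and $2B-y$, and
components $a/q$ and $-b/q$ along $\bm q$. Therefore
\begin{equation}
w=-\frac{ab}{y}+\Big[\Big(2A-y-\frac{a^2}{y}\Big)\Big(2B-y-\frac{b^2}{y}\Big)\Big]^{1/2}\cos\phi .
\label{eq:w}
\end{equation}
Odd powers of $\cos\phi$ average to zero, so $\langle M\rangle=\sum_nc_ny^n$ is a finite sum of
integer powers, with $c_n$ polynomial in the $r_i$. Its antiderivative
$\Phi(q)=\sum_nc_nq^{2n+1}/(2n+1)$ is odd in $q$. The kernel is $\Phi(q_+)-\Phi(q_-)$ if
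$q_+>q_-$ and zero otherwise, where
\begin{equation}
q_+=\min\{\bar p_1+\bar p_3,\ \bar p_2+\bar p_4\},\qquad
q_-=\max\{|\bar p_1-\bar p_3|,\ |\bar p_2-\bar p_4|\}.
\end{equation}
This step is standard~\cite{Lohs,Guo}.

\smallskip\noindent
(b) Separation of the square roots:

An odd power of $u+v$ has the form $uX(u^2,v^2)+vY(u^2,v^2)$. For negative powers this follows
from $(u+v)^{-1}=(u-v)/(u^2-v^2)$. There are thus rational functions $P_i$ of the $r$'s such
that, for all signs $\sigma_i$,
\begin{equation}
\Phi(\sigma_1\bar p_1+\sigma_3\bar p_3)=\sigma_1\bar p_1P_1+\sigma_3\bar p_3P_3,\qquad
\Phi(\sigma_2\bar p_2+\sigma_4\bar p_4)=\sigma_2\bar p_2P_2+\sigma_4\bar p_4P_4 .
\label{eq:Pdef}
\end{equation}
The denominators of $P_{1,3}$ are powers of $a$, and those of $P_{2,4}$ are powers of $b$. Away
from the walls $\bar p_1\pm\bar p_2\pm\bar p_3\pm\bar p_4=0$ and $\bar p_i=\bar p_j$, each of
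$q_\pm$ is locally one of the linear forms in Eq.~\eqref{eq:Pdef}. So
${\cal K}[1]=\sum_i\eta_i\bar p_i$ with locally constant $\eta_i$, and Eq.~\eqref{eq:key} holds
with the same $\eta_i$. In other words,
\begin{equation}
\eta_i=\partial{\cal K}[1]/\partial\bar p_i .
\label{eq:deriv}
\end{equation}

\smallskip\noindent
(c) The coefficients $\eta_i$:

By its definition, ${\cal K}[1]$ is symmetric in the four momenta. (Up to normalization it is
the function $D_1$ of Ref.~\cite{Dolgov}.) We may therefore pair particle 1 with any particle
$i$ in Eq.~\eqref{eq:qint}:
\begin{equation}
{\cal K}[1]=\int_{|\bar p_1-\bar p_i|}^{\bar p_1+\bar p_i}dq\,\theta_{jl}(q).
\end{equation}
Differentiating with respect to $\bar p_i$, and with respect to $\bar p_1$ for $i=3$, gives
Eq.~\eqref{eq:eta}. Note that each of $\eta_2,\eta_3,\eta_4$ is expressed in its own pairing.

\smallskip\noindent
(d) The $P_i$ are polynomials:

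Fix $i$. Consider the open set where the other three momenta form a nondegenerate triangle and
$\bar p_i$ is small. There ${\cal K}[1]=2\bar p_i$, and so ${\cal K}[M]=2\bar p_iP_i$. Now
repeat steps (a) and (b) with the pairing $(12)(34)$ or $(14)(23)$, in whose variables $M$ is
again a polynomial. The new $P_i$ agrees with the old one on this open set, so it is the same
rational function. Its denominator divides both a power of $r_i-r_{i'}$ and a power of
$r_i-r_{i''}$, where $i'\neq i''$ are the partners of $i$ in the two pairings. These factors
are coprime, so the denominator is constant.

By scaling, the monomial $y^nw^m$ contributes a homogeneous polynomial of degree $n+m$ in the
$r$'s. Since $r_j=\epsilon_j^2-m_j^2$, the $P_i$ are polynomials of degree at most $d$ in the
energies. Appendix~\ref{app:P} gives them explicitly.

\smallskip\noindent
(e) The walls have measure zero:

Each wall is the zero set of a real analytic function on the convex energy domain, so it is
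enough that this function does not vanish identically. For $\bar p_i-\bar p_j$ this is clear.
For $\bar p_1\pm\bar p_2\pm\bar p_3\pm\bar p_4$, choose $j$ with $m_j>0$ and take the other two
energies as variables. The mixed second derivative is then $\pm d^2\bar p_j/d\epsilon_j^2\neq0$.

\subsection{single-integral formula}

Insert Eq.~\eqref{eq:key} into Eq.~\eqref{eq:2D}. Every term converges absolutely, because the
outgoing energies are bounded by $|\Omega|$ plus the incoming ones, and the incoming $n_j$
decay exponentially. We may thus order the integrations differently in each term. We take
$E_i$ as the outer variable in the terms $i=2,3,4$, and $E_3$ in the term $i=1$.

The sum over $\sigma$ and the integral over $E_i$ combine into an integral over
$k=\sigma\bar p_i$ along the real line. In this variable $dE_i\,\bar p_i$ becomes
$dk\,k^2/E_i$, and $dE_3\,\sigma\bar p_1$ becomes $dk\,kE_1/E_3$. For each $i$, let $(j,l)$ be
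the remaining pair, labeled so that $s_j\ge s_l$, and define
\begin{equation}
E_i=\sqrt{k^2+m_i^2},\qquad W=-\Omega-s_iE_i,\qquad \kappa=|E_1+k|,\qquad
Q_i(\epsilon)=kP_i+\delta_{i3}E_1P_1 .
\label{eq:Q}
\end{equation}
In $Q_i$ we set $\epsilon_i=s_iE_i$, $\epsilon_j=\epsilon$ and $\epsilon_l=W-\epsilon$, so that
$Q_i$ is a polynomial in $\epsilon$. We obtain
\begin{equation}
\chi[M]=\frac{1}{64\pi^3E_1^2}\sum_{i=2}^4\int_{-\infty}^{\infty}\frac{k\,dk}{E_i}\,
\sgn(E_1+k)\,n_i(s_iE_i)\int_{D_i}d\epsilon\;n_j(\epsilon)\,n_l(W-\epsilon)\,Q_i(\epsilon),
\label{eq:pre}
\end{equation}
where $D_i$ is the set of allowed $\epsilon$ with $\theta_{jl}(\kappa)=1$. No property of the
$n$'s other than their decay has been used so far.

The set $D_i$ is the phase space of a pair with total energy $W$ and total momentum $\kappa$.
It is a single interval $(e_{\rm lo},e_{\rm hi})$, listed in Table~\ref{tab:limits} and derived
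in Appendix~\ref{app:bounds}. Its ends are expressed through
\begin{equation}
S=W^2-\kappa^2,\qquad c=S+m_j^2-m_l^2,\qquad \lambda=c^2-4Sm_j^2,\qquad
e_\pm=\frac{Wc\pm\kappa\sqrt\lambda}{2S}.
\label{eq:roots}
\end{equation}

\begin{table}[htbp]
\caption{Limits of the inner integral. In all other cases $D_i$ is empty. \label{tab:limits}}
\begin{ruledtabular}
\begin{tabular}{llcc}
Signs & Condition & $e_{\rm lo}$ & $e_{\rm hi}$\\ \hline
$s_j=s_l$ & $S>(m_j+m_l)^2$ and $s_jW>0$ & $e_-$ & $e_+$\\
$s_j=+1$, $s_l=-1$ & $0<S<(m_j-m_l)^2$ and $(m_j-m_l)W>0$ & $e_-$ & $e_+$\\
$s_j=+1$, $s_l=-1$ & $S<0$ & $e_-$ & $\infty$\\
$s_j=+1$, $s_l=-1$ & $S=0$ and $(m_j-m_l)W>0$ & $(c^2+4\kappa^2m_j^2)/(4Wc)$ & $\infty$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The inner integral is now of the type familiar from scattering
kernels~\cite{Yueh,Mezzacappa,Reddy}. With $f(x)=1/(e^{x/T}+1)$, $\alpha=\hat\mu_j$ and
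$\beta=W-\hat\mu_l$, one has
\begin{equation}
n_j(\epsilon)\,n_l(W-\epsilon)=\frac{f(\epsilon-\beta)-f(\epsilon-\alpha)}{e^{(\beta-\alpha)/T}-1}.
\end{equation}
Expanding $Q_i$ about $\epsilon=e$, the integral from $e$ to infinity becomes
\begin{equation}
\Psi_i(e)=\frac{1}{e^{(\beta-\alpha)/T}-1}\sum_{m=0}^dT^{m+1}Q_i^{(m)}(e)
\Big[{\cal F}_m\Big(\frac{\beta-e}{T}\Big)-{\cal F}_m\Big(\frac{\alpha-e}{T}\Big)\Big],
\label{eq:Psi}
\end{equation}
where
\begin{equation}
{\cal F}_m(z)=\frac1{m!}\int_0^\infty\frac{x^m\,dx}{\exp(x-z)+1}=-{\rm Li}_{m+1}\big(-\exp z\big).
\end{equation}
The singularity at $\beta=\alpha$ is removable, and $\Psi_i(\infty)=0$. We arrive at the main
result,
\begin{equation}
\boxed{\;\chi[M]=\frac{1}{64\pi^3E_1^2}\sum_{i=2}^4\int_{-\infty}^{\infty}\frac{k\,dk}{E_i}\,
\sgn(E_1+k)\,n_i(s_iE_i)\,\big[\Psi_i(e_{\rm lo})-\Psi_i(e_{\rm hi})\big]\;}
\label{eq:main}
\end{equation}
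in which the bracket is zero when $D_i$ is empty. No expansion in masses, recoil or degeneracy
has been made.

\section{Leptonic reactions}
\label{sec:lep}

\subsection{scattering}

All leptonic reactions in Table~\ref{tab:reactions} have
\begin{equation}
M=\lambda_1(p_1\cdot p_2)(p_3\cdot p_4)+\lambda_2(p_1\cdot p_4)(p_2\cdot p_3)
+\lambda_3(p_1\cdot p_3).
\end{equation}
The only nonzero coefficient is $\lambda_1=64G_{\rm F}^2$ for $\nu_\mu+e^-\to\nu_e+\mu^-$, and
$\lambda_2=64G_{\rm F}^2$ for $\bar\nu_e+e^-\to\bar\nu_\mu+\mu^-$. Those for elastic scattering
are listed in Appendix A of Ref.~\cite{Guo}.

Each term depends on only one $y_{1j}$. By step (d) of Sec.~\ref{sec:angular}, we can compute
its contribution to $P_i$ in the pairing that joins 1 with $j$. Let $i_j$ be the partner of $i$
in this pairing. The binomial expansion of Eq.~\eqref{eq:Pdef} then replaces $y_{1j}^n$ by
$R_n(r_i,r_{i_j})$, where
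\begin{equation}
R_n(u,v)=\frac1{2n+1}\sum_{m=0}^n\binom{2n+1}{2m}u^{n-m}v^m;\qquad
R_0=1,\quad R_1=\frac u3+v,\quad R_2=\frac{u^2}5+2uv+v^2 .
\label{eq:R}
\end{equation}
With Eq.~\eqref{eq:dots}, this gives
\begin{equation}
\begin{aligned}
P_i&=s_2s_3s_4\big[\lambda_1Z_{i,2}(u_{12},u_{34})+\lambda_2Z_{i,4}(u_{14},u_{23})\big]
+s_3\lambda_3\big[u_{13}-\tfrac12R_1(r_i,r_{i_3})\big],\\
Z_{i,j}(u,v)&=uv-\tfrac12(u+v)R_1(r_i,r_{i_j})+\tfrac14R_2(r_i,r_{i_j}).
\end{aligned}
\label{eq:Plep}
\end{equation}
Equations~\eqref{eq:main} and \eqref{eq:Plep} give the opacity as a single integral of
${\cal F}_0,\dots,{\cal F}_4$, with all lepton masses kept.

\subsection{inverse muon decay}

For $\nu_\mu+e^-+\bar\nu_e\to\mu^-$, Eq.~\eqref{eq:Plep} applies with $s_3=+1$,
$\lambda_1=64G_{\rm F}^2$ and $\lambda_2=\lambda_3=0$. The opacity of $\bar\nu_e$ follows by
exchanging the labels of the two neutrinos, which exchanges $\lambda_1$ and $\lambda_2$.

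Equation~\eqref{eq:main} assumes that neutrino 3 has a Fermi-Dirac spectrum at the matter
temperature, with any chemical potential. The reduction also works for an isotropic $f_3$ that
is piecewise polynomial on a finite energy grid. In the term $i=3$ of Eq.~\eqref{eq:pre},
$n_3$ stands outside the inner integral. In the other two terms, the inner integrand is one
Fermi function times a piecewise polynomial, which again integrates to the ${\cal F}_m$.

\section{Semileptonic reactions}
\label{sec:semi}

\subsection{neutrino absorption and inverse neutron decay}

We use the hadronic vertex of Ref.~\cite{Guo},
\begin{equation}
\Gamma^\mu=\gamma^\mu(G_V-G_A\gamma_5)+\frac{iF_2}{2M_N}\sigma^{\mu\nu}q^*_\nu
-\frac{G_P}{M_N}\gamma_5\,q^{*\mu},\qquad q^*=p_4-p_2,
\label{eq:vertex}
\end{equation}
with $M_N$ the mean bare nucleon mass. The squared amplitude is given in
Appendix~\ref{app:M}. For constant couplings it is a polynomial of degree $d=6$, and it is at
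most quadratic in $w$. The opacity is therefore Eq.~\eqref{eq:main} with the polynomials of
Eq.~\eqref{eq:Pexp}, and only ${\cal F}_0,\dots,{\cal F}_6$ appear. This includes weak
magnetism, the muon mass, unequal effective masses and $\Delta U$.

The same formula gives inverse neutron decay on setting $s_3=+1$. It also remains exact for
couplings that are polynomials in the momentum transfer, such as form factors expanded to any
fixed order. Only the degree $d$ changes.

\subsection{form factors and the pion pole}
\label{sec:ff}

The form factors of Ref.~\cite{Guo} are
\begin{equation}
\begin{aligned}
G_V&=\frac{1-\gamma t/4M_N^2}{(1-t/4M_N^2)(1-t/M_V^2)^2},&\qquad
G_A&=\frac{g_A}{(1-t/M_A^2)^2},\\
F_2&=\frac{\gamma-1}{(1-t/4M_N^2)(1-t/M_V^2)^2},&\qquad
G_P&=\frac{2M_N^2G_A}{m_\pi^2-t},
\end{aligned}
\label{eq:ff}
\end{equation}
with $\gamma=4.706$, $g_A=1.27$, $M_V=840$~MeV and $M_A=1$~GeV. For absorption, $t$ may be the
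leptonic invariant $(p_1-p_3)^2$, which is at most $t_0=m_3^2$. For absorption or inverse
decay, it may instead be $q^{*2}$, which is at most $t_0=(m_2-m_4)^2$. We assume
$t_0<m_\pi^2$. In both cases $x=t_0-t$ is nonnegative, and it is a polynomial of degree two in
our sense.

Write
\begin{equation}
M=\sum_{I,J}h_{IJ}(x)\,{\cal T}_{IJ},\qquad h_{IJ}=G_IG_J,\qquad I,J\in\{V,A,F,P\},\quad G_F\equiv F_2 .
\end{equation}
The ${\cal T}_{IJ}$ are the polynomials read off from Appendix~\ref{app:M}. They form a real
symmetric matrix, which is positive semidefinite on the physical region because $M$ is a sum of
squared moduli of amplitudes linear in the $G_I$.

Choose distinct nodes $x_1,\dots,x_n>0$. Let $H_{IJ}$ be the polynomial of degree below $2n$
that matches $h_{IJ}$ and its first derivative at these nodes, and define
\begin{equation}
\pi_n(x)=\prod_{m=1}^n\Big(1-\frac{x}{x_m}\Big),\qquad
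\delta_{IJ}=h_{IJ}(0)-H_{IJ}(0),\qquad
\chi_n=\chi\Big[\sum_{I,J}H_{IJ}{\cal T}_{IJ}\Big],\qquad
N_I=\chi\big[\pi_n^2{\cal T}_{II}\big].
\end{equation}
Both $\chi_n$ and $N_I$ are single integrals of the form~\eqref{eq:main}. We show that the
exact opacity obeys
\begin{equation}
-\sum_{I\neq J}\delta_{IJ}\sqrt{N_IN_J}\;\le\;\chi-\chi_n\;\le\;\sum_{I,J}\delta_{IJ}\sqrt{N_IN_J},
\label{eq:bounds}
\end{equation}
and that both sides tend to zero for suitable nodes. The use of one-sided Hermite interpolation
is the classical device behind the error formula of Gaussian quadrature~\cite{Davis}.

\smallskip\noindent
(a) The bounds:

Each factor $(1-t/\Lambda^2)^{-1}$ with $\Lambda^2>t_0$ is completely monotone for $x\ge0$, that
is, its derivatives alternate in sign. This property is preserved by products and positive
sums. The numerator of $G_V$ is absorbed by the identity
\begin{equation}
\frac{1-\gamma t/4M_N^2}{1-t/M_V^2}=\varrho+\frac{1-\varrho}{1-t/M_V^2},\qquad
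\varrho=\frac{\gamma M_V^2}{4M_N^2}\simeq0.94<1 .
\end{equation}
So every $h=h_{IJ}$ is completely monotone.

The interpolation error is $h-H=h[x_1,x_1,\dots,x_n,x_n,x]\prod_m(x-x_m)^2$. By the
Hermite-Genocchi formula, this divided difference is an average of $h^{(2n)}/(2n)!$ over convex
combinations of its arguments. Since $h^{(2n)}$ is positive and decreasing, the divided
difference is positive and largest at $x=0$. Hence
\begin{equation}
0\le h_{IJ}(x)-H_{IJ}(x)\le\delta_{IJ}\,\pi_n(x)^2\qquad\text{for all }x\ge0 .
\end{equation}
Now $\chi-\chi_n=\sum_{I,J}\chi[(h_{IJ}-H_{IJ}){\cal T}_{IJ}]$, and Eq.~\eqref{eq:def} is an
integral with a positive measure. The diagonal terms lie between $0$ and $\delta_{II}N_I$. For
the others, $|{\cal T}_{IJ}|\le({\cal T}_{II}{\cal T}_{JJ})^{1/2}$ and the Cauchy-Schwarz
inequality bound the modulus by $\delta_{IJ}(N_IN_J)^{1/2}$. This proves Eq.~\eqref{eq:bounds}.

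\smallskip\noindent
(b) Convergence:

Take $\pi_n(x)=L_n(\tau x)$, with $L_n$ the Laguerre polynomial and
$0<\tau<[(4E_1+2|\Delta U|)T]^{-1}$. We use two known facts~\cite{Szego}. For $u\ge0$ one has
$|L_n(u)|\le e^{u/2}$. For fixed $u>0$, Perron's formula gives
$\ln L_n(-u)=2\sqrt{nu}+O(\ln n)$.

The two choices of $t$ differ by $2(E_1+\epsilon_3)\Delta U+\Delta U^2$. Also
$2p_1\cdot p_3\le4E_1E_3$, and $(p_1+p_3)^2\ge0$. In all cases, therefore,
$x\le(4E_1+2|\Delta U|)E_3+{\rm const}$. For absorption $E_3\le E_2+{\rm const}$ and $n_2$
decays as $e^{-E_2/T}$, while for inverse decay $n_3$ itself decays as $e^{-E_3/T}$. Thus
\begin{equation}
N_I\le\chi\big[e^{\tau x}{\cal T}_{II}\big]<\infty\qquad\text{uniformly in }n .
\end{equation}

Next, Hermite's remainder formula~\cite{Davis} gives
\begin{equation}
\delta_{IJ}=\frac1{2\pi i}\oint\frac{h_{IJ}(z)\,dz}{z\,\pi_n(z)^2},
\end{equation}
with a contour around $0$ and the nodes. The poles of $h_{IJ}$ lie on the real axis at
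$z\le-(m_\pi^2-t_0)$, and $h_{IJ}=O(|z|^{-4})$ at infinity. We move the contour to the line
${\rm Re}\,z=-x'$, with $0<x'<m_\pi^2-t_0$. On this line $|\pi_n(z)|\ge\pi_n(-x')$, so
\begin{equation}
\delta_{IJ}\le C(x')\,\pi_n(-x')^{-2},
\label{eq:delta}
\end{equation}
with $C(x')$ independent of $n$ and of the nodes. Perron's formula now shows that both sides of
Eq.~\eqref{eq:bounds} are $O\big(\exp[-4\sqrt{n\tau x'}\,]\big)$ for every $x'<m_\pi^2-t_0$.
The factor $\exp[O(\ln n)]$ is absorbed by applying Eq.~\eqref{eq:delta} at a slightly larger
$x'$.

\smallskip\noindent
(c) Finite energy range:

A numerical code normally imposes a cut $E_3\le E_{\max}$. This only shortens the outer range
for $i=3$ and the intervals $D_{2}$ and $D_{4}$, so the reduction is unaffected. The variable
$x$ is then confined to an interval $[0,x_{\max}]$. With Chebyshev nodes on this interval we
have $|\pi_n|\le1$, so that $N_I\le\chi[{\cal T}_{II}]$, and Eq.~\eqref{eq:delta} gives geometric
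convergence:
\begin{equation}
\delta_{IJ}=O(\rho^{-2n}),\qquad \rho=\xi+\sqrt{\xi^2-1},\qquad \xi=1+2x'/x_{\max}.
\end{equation}
For products without $G_P$, $x'$ can approach $M_V^2-t_0$. As an example, take muon production
with $t=(p_1-p_3)^2$, $E_1=100$~MeV and $E_{\max}=250$~MeV, so that $x_{\max}=0.1~{\rm GeV}^2$.
The limiting value of $\rho^2$ is about $880$ for these products and about $3.1$ for those that
contain the pion pole.

\section{Results and discussion}
\label{sec:results}

\subsection{consistency with a direct integration}

Equation~\eqref{eq:pre} can be tested by hand. Take a $2\to2$ reaction with $m_2=m>0$,
$m_3=m_4=0$, $U_j=0$, no blocking, arbitrary $f_2$, and $M=C_0+C_1y_{12}$. The final-state phase
space is $1/(8\pi)$, and the angular average of $y_{12}$ is $r_1+r_2$. Thus
Eq.~\eqref{eq:def} gives directly
\begin{equation}
\chi=\frac1{32\pi^3E_1}\int dE_2\,\bar p_2f_2\,\big[C_0+C_1(r_1+r_2)\big].
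\label{eq:direct}
\end{equation}

In Eq.~\eqref{eq:pre}, the interval $D_2$ has length $\kappa$. The term $i=2$ then contributes
$P_2=C_0+C_1(r_1+r_2/3)$ to the bracket of Eq.~\eqref{eq:direct}. For $i=3,4$,
Table~\ref{tab:limits} gives an empty set when $-E_1<k<0$. For $k=z$ and for $k=-E_1-z$, with
$z>0$, it gives $E_2>z+m^2/(4z)$, which is the same as $|2z-E_2|<\bar p_2$. These two terms
contribute the mean over this range of $z$ of
\begin{equation}
P_1-\frac{g(z+E_1)-g(z)}{E_1},\qquad
g(z)=z\Big\{C_0+C_1\Big[\frac{z^2}3+(E_1+E_2-z)^2\Big]\Big\},
\end{equation}
where $P_1=C_0+C_1(r_1/3+r_2)$. The mean of the fraction is $C_0+C_1(r_1+r_2)/3$, so the
contribution is $2C_1r_2/3$. The three terms add up to Eq.~\eqref{eq:direct}.

\subsection{structure of the remaining integral}

The invariant in Eq.~\eqref{eq:roots} is
\begin{equation}
S=\Omega^2-E_1^2+m_i^2+2s_i\Omega E_i-2E_1k .
\label{eq:S}
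\end{equation}
The integrand of Eq.~\eqref{eq:main} is analytic in $k$, except possibly at $k=0$, at $k=-E_1$,
and where $S$ reaches one of the values $0$ and $(m_j\pm m_l)^2$ that appear in
Table~\ref{tab:limits}. The latter points solve quadratic equations. Each term therefore has at
most six breakpoints, all known in advance. They replace the curves along which the 2D
integrand has kinks.

Multiplying $M$ by powers of the energy or momentum transfer leaves it polynomial. The rates of
energy and momentum deposition by a neutrino of given energy are thus single integrals as well.
Rates averaged over an isotropic neutrino spectrum become double integrals.

\subsection{zero temperature}

At $T=0$ the $n_j$ are step functions, and the inner integral in Eq.~\eqref{eq:pre} is a
polynomial in its limits. These are the limits of Table~\ref{tab:limits}, $\hat\mu_j$, or
$W-\hat\mu_l$, and the choice among them changes at finitely many values of $k$. For $m_i>0$ put
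$z=(E_i+k)/m_i$. Then $E_i$ and $k$ are rational in $z$, $dk/E_i=dz/z$, and
\begin{equation}
S=\Omega^2-E_1^2+m_i^2+m_i\big[(s_i\Omega-E_1)z+(s_i\Omega+E_1)/z\big].
\end{equation}
The integrand is piecewise rational in $z$ and $\sqrt\lambda$, and $z^2\lambda$ is a polynomial
of degree at most four. The opacity for any polynomial $M$ is therefore a finite combination of
elementary functions and elliptic integrals.

The elliptic integrals are absent in two cases. If $\Delta U=0$, then $S$ is linear in $z$ or in
$1/z$, and $\lambda$ is quadratic in that variable. If one of the three masses vanishes, then
$S$ is piecewise linear in $k$ in the term of the massless particle, and $\lambda$ is a perfect
square in the other two terms. In particular, all the leptonic opacities are elementary at
$T=0$.

\subsection{limitations}

With the form factors of Eq.~\eqref{eq:ff}, our result is a convergent sequence of bounds and
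not a finite formula. The pion pole is the slowest part, and the 2D integral of
Ref.~\cite{Guo}, which contains it exactly, may remain preferable for that contribution. The
reduction also relies on constant masses and potentials. It does not cover the
momentum-dependent self-energies of Ref.~\cite{Sokolowski} or correlations beyond the mean field.

We report no numerical implementation and claim no measured gain in speed. The terms of
Eq.~\eqref{eq:main} have both signs and can cancel strongly, for example when $E_1$ is much
smaller than the nucleon momenta or when $n$ is large. An implementation has to control the
resulting rounding errors, which Eq.~\eqref{eq:bounds} does not include.

\section{Summary}
\label{sec:summary}

We have shown that the angular kernel of a four-particle reaction with a polynomial squared
amplitude is piecewise linear in the four momentum magnitudes, with coefficients that are
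polynomials in the energies. This allows one more integration to be done in closed form than in
previous treatments. The opacities of the leptonic and semileptonic muonic reactions in
supernova matter become single integrals of Fermi-Dirac functions, at any degeneracy and with
full relativistic kinematics at the mean field level.

Dipole form factors and the pion pole are included through single integrals that bound the
exact opacity from both sides and converge to it. The derivation uses no property specific to
muons or nucleons. It applies equally to electron neutrinos, to neutral-current scattering and
to reactions on hyperons with polynomial couplings.

\appendix

\section{Polynomials $P_i$}
\label{app:P}

All amplitudes in this work are at most quadratic in $w$. Using Eq.~\eqref{eq:dots} with
$y_{12}=(A+B-y+w)/2$ and $y_{14}=(A+B-y-w)/2$, write
$M=\sum_{n\ge0}\sum_{m=0}^2M_{n,m}y^nw^m$, and set $M_{n,m}=0$ for $n<0$. Equation~\eqref{eq:w}
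gives
\begin{equation}
\langle w\rangle=-\frac{ab}y,\qquad
\langle w^2\rangle=\frac{3a^2b^2}{2y^2}-\frac{Ab^2+Ba^2}{y}+2AB+\frac{a^2+b^2}2-(A+B)y+\frac{y^2}2 .
\end{equation}
The coefficient of $y^n$ in $\langle M\rangle$ is therefore
\begin{equation}
\begin{aligned}
c_n={}&M_{n,0}-ab\,M_{n+1,1}+\tfrac32a^2b^2M_{n+2,2}-(Ab^2+Ba^2)M_{n+1,2}\\
&+\big[2AB+\tfrac12(a^2+b^2)\big]M_{n,2}-(A+B)M_{n-1,2}+\tfrac12M_{n-2,2}.
\end{aligned}
\end{equation}
The terms with $n\ge0$ give the polynomials $R_n$ of Eq.~\eqref{eq:R}. By Eq.~\eqref{eq:Pdef},
the terms $n=-1,-2$ contribute
\begin{equation}
-\frac{c_{-1}}a-\frac{c_{-2}(r_1+3r_3)}{3a^3}\quad\text{to }P_1,\qquad
\frac{c_{-1}}a+\frac{c_{-2}(3r_1+r_3)}{3a^3}\quad\text{to }P_3 .
\end{equation}
The poles in $a$ cancel, because $A-(r_1+3r_3)/2=a/2$ and $(3r_1+r_3)/2-A=a/2$. The same holds
for $P_{2,4}$ with $(1,3,a,A)\leftrightarrow(2,4,b,B)$. We find
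\begin{equation}
\begin{aligned}
P_{1,3}&=\sum_{n\ge0}c_nR_n(r_{1,3},r_{3,1})+\tfrac12b^2M_{0,2}
\pm\big(bM_{0,1}+aB\,M_{0,2}-\tfrac32ab^2M_{1,2}\big),\\
P_{2,4}&=\sum_{n\ge0}c_nR_n(r_{2,4},r_{4,2})+\tfrac12a^2M_{0,2}
\pm\big(aM_{0,1}+bA\,M_{0,2}-\tfrac32a^2b\,M_{1,2}\big),
\end{aligned}
\label{eq:Pexp}
\end{equation}
where the upper sign belongs to $P_1$ and $P_2$. As a check, at $r_1=0$ the first line reduces
to $P_1=M(y=r_3,\,w=b)$. This is the value of $M$ when $\bm k_1=0$, as step (d) of
Sec.~\ref{sec:angular} requires.

\section{Matrix element for semileptonic reactions}
\label{app:M}

Let $p_+=p_2+p_4$, $m_\pm=m_2\pm m_4$ and $t^*=q^{*2}$. The Gordon identity turns
Eq.~\eqref{eq:vertex} into
$\gamma^\mu(\tilde g-G_A\gamma_5)-\tilde f\,p_+^\mu-\tilde h\,\gamma_5q^{*\mu}$, with
\begin{equation}
\tilde f=\frac{F_2}{2M_N},\qquad \tilde g=G_V+m_+\tilde f,\qquad \tilde h=\frac{G_P}{M_N}.
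\end{equation}
The symmetric part of the nucleon trace is
$2\big[X_1p_+^\mu p_+^\nu+X_2q^{*\mu}q^{*\nu}+X_3(p_+^\mu q^{*\nu}+q^{*\mu}p_+^\nu)+X_4g^{\mu\nu}\big]$,
where
\begin{equation}
\begin{aligned}
X_1&=G_V^2+G_A^2-t^*\tilde f^2,&\qquad
X_2&=-\tilde g^2-G_A^2-2m_+G_A\tilde h+(m_-^2-t^*)\tilde h^2,\\
X_3&=-m_-(\tilde g\tilde f+G_A\tilde h),&\qquad
X_4&=\tilde g^2(t^*-m_-^2)+G_A^2(t^*-m_+^2).
\end{aligned}
\end{equation}
Define $\ell(u,v)=(p_1\cdot u)(p_3\cdot v)+(p_1\cdot v)(p_3\cdot u)-(p_1\cdot p_3)(u\cdot v)$ and
$G=G_{\rm F}V_{ud}$. Contraction with the lepton trace gives
\begin{equation}
\begin{aligned}
M={}&4G^2\big[X_1\ell(p_+,p_+)+X_2\ell(q^*,q^*)+2X_3\ell(p_+,q^*)-2X_4\,p_1\cdot p_3\big]\\
&\pm32G^2\tilde g\,G_A\big[(p_1\cdot p_2)(p_3\cdot p_4)-(p_1\cdot p_4)(p_2\cdot p_3)\big],
\end{aligned}
\end{equation}
with the upper sign for neutrinos. This is a regrouping of the eight terms in Appendix B of
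Ref.~\cite{Guo}. Inverse neutron decay has the same lepton trace as $\bar\nu_e$ absorption. The
formula therefore holds for it with the lower sign and with $p_3$ the physical momentum of the
incoming electron. Since $t^*=(\epsilon_2+\epsilon_4)^2-y$ does not contain $w$, $M$ is at most
quadratic in $w$.

\section{Physically allowed region}
\label{app:bounds}

Fix $W$ and $\kappa>0$, and put $r_j=\epsilon^2-m_j^2$ and $r_l=(W-\epsilon)^2-m_l^2$. The
condition $\theta_{jl}(\kappa)=1$ is equivalent to
\begin{equation}
(\kappa^2+r_j-r_l)^2-4\kappa^2r_j=4S\epsilon^2-4Wc\,\epsilon+c^2+4\kappa^2m_j^2<0 .
\label{eq:quad}
\end{equation}
The left side is symmetric under $j\leftrightarrow l$, so the inequality forces $r_j>0$ and
$r_l>0$. The signs of $\epsilon_j$ and $\epsilon_l$ are thus constant on each connected
component of the solution set, and $D_i$ is the component on which they equal $(s_j,s_l)$. The
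roots are the $e_\pm$ of Eq.~\eqref{eq:roots}, and
$\lambda=[S-(m_j+m_l)^2][S-(m_j-m_l)^2]$.

\smallskip\noindent
(a) $S>0$:

There is a solution only for $\lambda>0$, namely $e_-<\epsilon<e_+$. At the midpoint,
$\epsilon_j=W(S+m_j^2-m_l^2)/(2S)$ and $\epsilon_l=W(S-m_j^2+m_l^2)/(2S)$. For $S>(m_j+m_l)^2$
both have the sign of $W$. For $S<(m_j-m_l)^2$ the heavier particle has the sign of $W$, and the
lighter one has the opposite sign. This gives the first two rows of Table~\ref{tab:limits}.

\smallskip\noindent
(b) $S<0$:

Here $\lambda>0$ and $e_+<e_-$. The solution consists of the half-line $\epsilon>e_-$, with
signs $(+,-)$, and the half-line $\epsilon<e_+$, with signs $(-,+)$. This gives the third row.

\smallskip\noindent
(c) $S=0$:

Equation~\eqref{eq:quad} is now linear, with $c=m_j^2-m_l^2$. For $Wc>0$ its solution is the
half-line in the last row. For $Wc<0$ it has signs $(-,+)$, and for $c=0$ it is empty. This
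case has to be kept, because for $m_i=0$ and $\Omega=E_1$, Eq.~\eqref{eq:S} gives $S=0$ for all
$k$ with $s_ik>0$.

\begin{thebibliography}{99}
\bibitem{Janka} H.-T. Janka, Annu. Rev. Nucl. Part. Sci. \textbf{62}, 407 (2012).
\bibitem{Bollig} R. Bollig, H.-T. Janka, A. Lohs, G. Mart\'inez-Pinedo, C. J. Horowitz, and
T. Melson, Phys. Rev. Lett. \textbf{119}, 242702 (2017).
\bibitem{Muonization} T. Fischer \emph{et al.}, \emph{Muonization of supernova matter},
arXiv:2008.13628.
\bibitem{Gieg} H. Gieg, R. Jaeger, M. Ujevic, and T. Dietrich, arXiv:2604.14225.
\bibitem{Yueh} W. R. Yueh and J. R. Buchler, Astrophys. Space Sci. \textbf{39}, 429 (1976).
\bibitem{Mezzacappa} A. Mezzacappa and S. W. Bruenn, Astrophys. J. \textbf{410}, 740 (1993).
\bibitem{Reddy} S. Reddy, M. Prakash, and J. M. Lattimer, Phys. Rev. D \textbf{58}, 013009 (1998).
\bibitem{Roberts} L. F. Roberts and S. Reddy, Phys. Rev. C \textbf{95}, 045807 (2017).
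\bibitem{Sugiura} K. Sugiura, S. Furusawa, K. Sumiyoshi, and S. Yamada, arXiv:2211.06944.
\bibitem{Dolgov} A. D. Dolgov, S. H. Hansen, and D. V. Semikoz, Nucl. Phys. B \textbf{503}, 426
(1997).
\bibitem{Lohs} A. Lohs, Ph.D. thesis, Technische Universit\"at Darmstadt (2015).
\bibitem{Fischer} T. Fischer, G. Guo, A. A. Dzhioev, G. Mart\'inez-Pinedo, M.-R. Wu, A. Lohs,
and Y.-Z. Qian, Phys. Rev. C \textbf{101}, 025804 (2020).
\bibitem{Guo} G. Guo, G. Mart\'inez-Pinedo, A. Lohs, and T. Fischer, Phys. Rev. D \textbf{102},
023037 (2020), arXiv:2006.12051.
\bibitem{JacksonLaine} G. Jackson and M. Laine, arXiv:2107.07132.
\bibitem{AutoTherm} K. Bouzoud, J. Ghiglieri, and G. Jackson, arXiv:2609.20936.
\bibitem{Jaeger} R. Jaeger, H. Gieg, and T. Dietrich, arXiv:2609.19922.
\bibitem{Jeon} S. Jeon, Phys. Rev. D \textbf{52}, 3591 (1995).
\bibitem{Wang} E. Wang and U. Heinz, Phys. Rev. D \textbf{53}, 899 (1996), arXiv:hep-ph/9509333.
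\bibitem{Davis} P. J. Davis, \emph{Interpolation and Approximation} (Dover, New York, 1975).
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical
Society, Providence, 1975), Eq.~(7.21.3) and Theorem 8.22.3.
\bibitem{Sokolowski} K. Soko{\l}owski, A. Kumar, and T. Fischer, arXiv:2605.17563.
\end{thebibliography}

\end{document}
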